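\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{lmodern}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{qst}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}{Claim}

\newcommand{\ord}{\textnormal{Ord}}
\newcommand{\pw}{\mathcal{P}}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\ot}{ot}
\newcommand{\p}{\mathbb{P}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bs}{\mathbb{S}}
\newcommand{\bt}{\mathbb{T}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\lessd}{{<}\delta}

\title[Identity crises without Vop\v enka cardinals]{Identity crises for Woodin for strong compactness cardinals without Vop\v enka cardinals}
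\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Starting from a Vop\v enka cardinal, Dimopoulos made the first Woodin for strong compactness cardinal equal to the first Woodin cardinal, and also to the first Woodin limit of supercompact cardinals. We obtain both conclusions from a Woodin limit of supercompact cardinals. This is optimal for the second. For the first we need even less, and we also make every strong cardinal of $V_\delta$ strongly compact in $V_\delta$, where $\delta$ is the first Woodin cardinal. Both coincidences can be forced globally, with no restriction on the large cardinals of the ground model.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Magidor \cite{magidor}, ZFC does not locate the first strongly compact cardinal: it may be as small as the first measurable or as large as the first supercompact. Dimopoulos \cite{dim} found the same phenomenon at the level of Woodin cardinals. He calls $\delta$ \emph{Woodin for strong compactness} if for each $A\subseteq\delta$ some $\kappa<\delta$ is $\lessd$-strongly compact for $A$. Write $\cS$ for the class of Woodin cardinals $\delta$ which are limits of $\lessd$-supercompact cardinals. Then
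\[
\text{Vop\v enka}\ \Rightarrow\ \text{in }\cS\ \Rightarrow\ \text{Woodin for strong compactness}\ \Rightarrow\ \text{Woodin},
\]
and every Vop\v enka cardinal is a limit of members of $\cS$. The main theorem of \cite{dim} says that, given a Vop\v enka cardinal, the first Woodin for strong compactness cardinal can be forced to be
\begin{enumerate}
\item the first Woodin cardinal, or
\item the first member of $\cS$.
\end{enumerate}
There are also class versions in \cite{dim}, in models with no inaccessible limit of Woodin for strong compactness cardinals. Dimopoulos asks whether a member of $\cS$ is enough for the main theorem, whether the restriction in the class versions can be dropped, and whether (1) needs anything beyond a Woodin for strong compactness cardinal \cite[Questions 5.4, 5.5 and 5.3]{dim}.

We answer the first two questions positively, for both (1) and (2). In particular (2) is equiconsistent with $\cS\neq\emptyset$. The class versions say that any \emph{coherent} class can be made exactly the class of Woodin for strong compactness cardinals, and simultaneously exactly the class of Woodin cardinals, or exactly $\cS$. The class $\cS$ is coherent, and so is every class of Vop\v enka cardinals.

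Our answer to the third question is partial. We obtain (1), with no assumption on cardinal arithmetic, from a Woodin limit of \emph{relatively supercompact} cardinals. These are strongly compact cardinals whose measures are normal up to one parameter of bounded size. The hypothesis can hold when no cardinal below $\delta$ is $\lessd$-supercompact, but we do not know how to replace it by strong compactness alone. The conclusion is stronger than (1), since in our model every witness to the Woodinness of $\delta$ is also a witness to its being Woodin for strong compactness.

Several ingredients are borrowed. Destroying Woodin cardinals by clubs, and preserving $\delta$ through strong cardinals which are not Woodin, is the plan of \cite{dim}. The use of non-reflecting stationary sets goes back to Kimchi and Magidor, and our iteration for (2) is close to those of Apter \cite{apter} and Apter and Shelah \cite{apter-shelah}. Lotteries, and the recovery of a measure from a generic embedding by means of a cover, come from Hamkins \cite{lottery}. Following a supercompactness measure by a normal measure is a method of Magidor, presented in \cite{apter-cummings}.

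Section 2 fixes notation and proves three preservation lemmas. Section 3 introduces our two hypotheses. Section 4 treats the two ends of the identity crisis, and Section 5 contains the class version of (1) and the remaining questions.

\section{Preliminaries}

We use the terminology of \cite{dim}. For a set or class $A$, a cardinal is $\lambda$-strong or $\lambda$-supercompact \emph{for $A$} if this is witnessed by an embedding $j$ with $j(A)\cap V_\lambda=A\cap V_\lambda$. Strong compactness for a set of ordinals is defined in the same way, and ``${<}\delta$'' means ``for all $\lambda<\delta$''. Classes are definable from parameters. Whether $\delta$ is Woodin, is Woodin for strong compactness, or belongs to $\cS$ depends only on $V_{\delta+1}$.

\begin{prop}[\cite{dim}]\label{prop:basic}
Let $\delta$ be inaccessible.
\begin{enumerate}
\item If $A\subseteq\delta$ and $\kappa$ is $\lessd$-strong for $A$ and $\lessd$-strongly compact, then $\kappa$ is $\lessd$-strongly compact for $A$.
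\item $\delta$ is Woodin for strong compactness if and only if it is a Woodin limit of $\lessd$-strongly compact cardinals.
\item For $A\subseteq V_\delta$, the least $\kappa<\delta$ which is $\lessd$-strong for $A$ is not Woodin.
\end{enumerate}
\end{prop}

Part (1) is Corollary 2.5 of \cite{dim}, part (2) follows from Propositions 3.2 and 3.3 and the proof of Proposition 3.4 there, and part (3) follows from Proposition 2.1 there.

Recall that if $\kappa$ is ${<}\beta$-supercompact and $\beta$ is $\lambda$-supercompact, with $\lambda$ inaccessible, then $\kappa$ is $\lambda$-supercompact. Similarly, if $\kappa$ is ${<}\beta$-supercompact for $A$ and $\beta$ is $\lambda$-supercompact for $A$, then $\kappa$ is ${<}\lambda$-supercompact for $A$. For both, apply the embedding for $\beta$ to the hypothesis on $\kappa$. We refer to these facts as \emph{transitivity}.

Call $\lambda$ \emph{idle} if it is a Mahlo limit of Mahlo cardinals and not a limit of measurable cardinals. An idle $\lambda$ is not Woodin, and is idle in every inner model containing $V_\lambda$. Every Woodin cardinal is a limit of idle cardinals.

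For forcing we follow \cite{cummings}. A poset is $\mu$-directed closed if its directed subsets of size less than $\mu$ have lower bounds. It is \emph{essentially} $\mu$-directed closed if it has a $\mu$-directed closed dense subset containing the trivial condition. This implies $\mu$-strategic closure. Both properties pass from the stages to a tail of an Easton iteration or product whose direct limits are taken at regular cardinals ${\geq}\mu$. We freely use the standard methods of lifting embeddings from \cite{cummings}. In particular we use \emph{transfer}: if $j:V\to M$ has width ${\leq}\kappa$ and $G$ is generic for a forcing which adds no $\kappa$-sequences, then $j``G$ generates an $M$-generic filter.

For inaccessible $\alpha$ and a class $X$, let $\bc_\alpha(X)$ consist of the closed bounded subsets of $\alpha$ containing no regular cardinal from $X$, ordered by end-extension. It adds a club in $\alpha$. It is essentially $\mu$-directed closed for each regular $\mu<\alpha$, as witnessed by the conditions which are empty or have maximum above $\mu$. For regular $\mu<\alpha$, the usual forcing to add a non-reflecting stationary subset of $\alpha$ consisting of points of cofinality $\mu$ is $\alpha$-strategically closed and $\mu$-directed closed. If such a set exists, no cardinal in $(\mu,\alpha)$ is $\alpha$-strongly compact.

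A forcing has a \emph{closure point at $\omega$} if it is $\Add(\omega,1)$ followed by an $(\omega+1)$-strategically closed forcing.

\begin{thm}[Hamkins \cite{hamkins}]\label{thm:hamkins}
Let $V[G]$ be a set forcing extension with a closure point at $\omega$. Let $j:V[G]\to\bar N$ be an ultrapower or extender embedding with $\bar N$ closed under $\omega$-sequences. Then $j\restriction V$ is an elementary embedding of $V$ into $\bar N\cap V$, and $j\restriction x\in V$ for all $x\in V$. Every measurable or Woodin cardinal of $V[G]$ has the same property in $V$.
\end{thm}

Let $\p$ be an Easton iteration or an Easton product of length $\delta$ whose proper initial segments are in $V_\delta$. Let $Z(\p)$ be the set of Mahlo $\alpha<\delta$ such that $\p_\alpha\subseteq V_\alpha$ and the tail $\p_{[\alpha,\delta)}$ is $\alpha^+$-strategically closed. The closure is understood in $V^{\p_\alpha}$ for an iteration and in $V$ for a product. The next lemma is a form of a folklore result quoted in \cite{dim}. We prove it because we cannot assume GCH.

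\begin{lemma}\label{lem:woodin}
Let $\delta$ be Woodin and $\p$ as above. Suppose that for some club $E\subseteq\delta$, every measurable non-Woodin $\kappa\in E$ belongs to $Z(\p)$ and satisfies $2^\kappa=\kappa^+$, in $V^\p$ for an iteration and in $V$ for a product. Then $\delta$ is Woodin in $V^\p$.
\end{lemma}

\begin{proof}
Let $G$ be generic and $f:\delta\to\delta$ in $V[G]$. By the $\delta$-c.c.\ there is $F:\delta\to\delta$ in $V$ which bounds $f$ pointwise. Let $A$ code $F$, $E$, $Z(\p)$ and $\langle\p_\alpha\mid\alpha<\delta\rangle$, and let $\kappa$ be the least cardinal which is $\lessd$-strong for $A$. Then $\kappa$ is closed under $F$, lies in $E$ and is not Woodin, so $\kappa\in Z(\p)$. The same argument with tails of $E$ shows that $Z(\p)$ is unbounded. Fix $\lambda\in Z(\p)$ above $\kappa$ and $F(\kappa)$.

Take a $(\lambda+\omega)$-strongness embedding for $A$ with critical point $\kappa$, and pass to the hull generated by its range and $V_\lambda\cup\{\lambda\}$. This gives $j:V\to M$ with
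\[
M=\{j(h)(b,\lambda)\mid b\in V_\lambda,\ h:V_\kappa\times\kappa\to V\}.
\]
We have $V_\lambda\subseteq M$, $j(\kappa)>\lambda$, $j(F)(\kappa)=F(\kappa)$, $j(\p)_\lambda=\p_\lambda$ and $\lambda\in j(Z(\p))$. Also $j$ has width ${\leq}\kappa$, and $M$ is closed under $\kappa$-sequences.

Suppose $\p$ is an iteration. Then $j(\p_\kappa)=\p_\lambda*\dot\bt$, where $\bt$ is $\lambda^+$-strategically closed in $M[G_\lambda]$. This model is closed under $\kappa$-sequences in $V[G_\lambda]$, since $\kappa\in Z(\p)$. For $h:V_\kappa\times\kappa\to V_{\kappa+1}$ in $V$, let $D_h$ be the intersection of the dense open subsets of $\bt$ with a name coded by $j(h)(b,\lambda)$ for some $b\in V_\lambda$. Each $D_h$ is dense, and every dense open set in $M[G_\lambda]$ contains some $D_h$. In $V[G_\lambda]$ there are only $\kappa^+$ such $h$. Using the strategy we meet all the $D_h$ in $\kappa^+$ steps, and obtain an $M[G_\lambda]$-generic filter for $\bt$.

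If $\p$ is a product, then $j(\p_\kappa)=\p_\lambda\times\bt$, and the same construction in $V$ gives an $M$-generic $H\subseteq\bt$. As $\bt$ adds no subsets of $\lambda$ to $M$, the filter $G_\lambda$ is $M[H]$-generic.

In both cases $j$ lifts to $V[G_\kappa]$ inside $V[G]$, and then to $V[G]$ by transfer. The target model contains $V[G]_\lambda=V_\lambda[G_\lambda]$. Since $\kappa$ is closed under $f$ and $j(f)(\kappa)\leq F(\kappa)<\lambda$, the lift witnesses Woodinness for $f$.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $j:V\to M$ be a $\lambda$-supercompactness embedding with critical point $\kappa$, and let $\p\subseteq V_\kappa$ be an Easton iteration of length $\kappa$. Suppose that $\p*\dot\br\subseteq V_\lambda$ keeps $\lambda$ inaccessible, that $\br$ is essentially $\kappa$-directed closed, and that in $M$
\[
j(\p)=\p*\dot\br*\dot\bs*\dot\bt
\]
with $\bt$ forced to be $\lambda^+$-strategically closed. Let $G*K*C$ be $V$-generic for $\p*\dot\br*\dot\bs$.
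\begin{enumerate}
\item In a further extension, $j$ lifts to $j:V[G][K]\to M^*$, where $M^*$ is a $\lambda^+$-strategically closed extension of $M[G][K][C]$.
\item For $\kappa\leq\theta<\lambda$, the model $V[G][K][C]$ contains a $V[G][K]$-ultrafilter on $(\pw_\kappa\theta)^{V[G][K]}$ which is fine, and is $\kappa$-complete and normal for sequences from $V[G][K]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Force with $\bt$ and lift $j$ to $V[G]$. As $j\restriction V_\lambda\in M$, the directed set $j``K$ is in $M[j(G)]$. It has size less than $j(\kappa)$ there, so it has a lower bound in $j(\br)$. Forcing below this bound gives (1).

For (2), let $\vec A=\langle A_\xi\mid\xi<\lambda\rangle$ list the subsets of $\pw_\kappa\theta$ in $V[G][K]$. The set $\{\xi<\lambda\mid j``\theta\in j(\vec A)_{j(\xi)}\}$ is in $M^*$, hence in $M[G][K][C]$, and it codes the required ultrafilter.
\end{proof}

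\begin{lemma}\label{lem:cohen}
Let $\tau$ be inaccessible and let $M\supseteq V_\tau$ be an inner model of ZFC. If $F\subseteq\Add(\tau,\Lambda)$ is $V$-generic, then $F\cap M$ is $M$-generic for $\Add(\tau,\Lambda)^M$.
\end{lemma}

\begin{proof}
Let $A$ be a maximal antichain in $M$, and let $d$ be the union of the domains of its members. Then $|d|^M\leq\tau$, so $p\restriction d\in M$ for every $p\in\Add(\tau,\Lambda)$. Hence $A$ is maximal in $V$.
\end{proof}

\section{Relative supercompactness and coherent classes}

Our first hypothesis interpolates between supercompactness and strong compactness.

\begin{defn}
A regular uncountable cardinal $\sigma\leq\lambda$ is \emph{$\lambda$-supercompact over $\gamma$} if there is a $\sigma$-complete ultrafilter on $\gamma\times\pw_\sigma\lambda$ such that
\begin{enumerate}
\item for each $\xi<\lambda$, almost all $(\eta,x)$ satisfy $\xi\in x$;
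\item if $F(\eta,x)\in x$ almost everywhere, then there is $g:\gamma\to\lambda$ with $F(\eta,x)=g(\eta)$ almost everywhere.
\end{enumerate}
It is \emph{relatively $\lessd$-supercompact} if it is $\lessd$-supercompact over a single $\gamma<\delta$.
\end{defn}

Let $k:V\to M$ be the ultrapower by such an ultrafilter, and let the identity represent $(a,s)$. Then $k$ has critical point $\sigma$, and
\begin{equation}\label{eq:cover}
a<k(\gamma),\qquad |s|^M<k(\sigma),\qquad k``\lambda\subseteq s\subseteq\{k(g)(a)\mid g:\gamma\to\lambda\}.
\end{equation}
The property persists when $\gamma$ increases or $\lambda$ decreases. For $\gamma=1$ it is $\lambda$-supercompactness. For inaccessible $\lambda$ and $\gamma=\lambda$ it is $\lambda$-strong compactness, since $\eta$ can then code $x$. If $\delta$ is inaccessible, Fodor's lemma shows that $\sigma$ is relatively $\lessd$-supercompact as soon as some $\gamma<\lambda$ works for stationarily many $\lambda<\delta$.

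The second hypothesis concerns classes.

\begin{defn}
A class $\cA$ of Woodin cardinals is \emph{coherent} if each $\delta\in\cA$ is a limit of cardinals which are $\lessd$-supercompact for $\cA$.
\end{defn}

\begin{prop}\label{prop:examples}
The following classes are coherent:
\begin{enumerate}
\item $\cS$;
\item every subclass of $\cS$ which contains none of its limit points;
\item every class of Vop\v enka cardinals.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), if $\lambda$ is inaccessible then the target of a $\lambda$-supercompactness embedding contains $V_\lambda$, so it computes $\cS\cap\lambda$ correctly. For (2), if $\sup(\cA\cap\delta)<\kappa<\delta$, then each $j$ with critical point $\kappa$ has $j(\cA)\cap j(\kappa)=\cA\cap\delta$. Part (3) holds because a Vop\v enka cardinal $\delta$ is, for every $A\subseteq V_\delta$, a limit of cardinals which are $\lessd$-supercompact for $A$; see \cite{perlmutter}.
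\end{proof}

Coherence is necessary for prescribing $\cS$ by forcing of the usual kind. Theorem \ref{thm:second} will show that it is sufficient.

\begin{prop}
Let $\cA$ be a class of $V$, and let $W$ be an extension with $\cS^W=\cA$. Suppose that for each $\delta\in\cA$, the model $W$ has the same subsets of $\delta$ as some set forcing extension of $V$ with a closure point at $\omega$. Then $\cA$ is coherent in $V$.
\end{prop}

\begin{proof}
Fix $\delta\in\cA$ and such an extension $V[G]$. By Theorem \ref{thm:hamkins}, $\delta$ is Woodin in $V$. In $V[G]$, let $\kappa$ be $\lessd$-supercompact, let $\lambda\in(\kappa,\delta)$ be inaccessible, and let $j$ be a $\lambda$-supercompactness embedding for $\kappa$. As in Proposition \ref{prop:examples}(1), $j(\cA)\cap\lambda=\cA\cap\lambda$. By Theorem \ref{thm:hamkins}, the normal measure $U$ derived from $j\restriction V$ and $j``\lambda$ is in $V$. For $\alpha<\lambda$, both $\alpha\in j_U(\cA)$ and $\alpha\in j(\cA)$ are equivalent to $\{x\mid\ot(x\cap\alpha)\in\cA\}\in U$. So $\kappa$ is $\lambda$-supercompact for $\cA$ in $V$.
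\end{proof}

\section{The first Woodin for strong compactness cardinal}

There is one theorem for each end of the identity crisis.

\begin{thm}\label{thm:first}
Let $\delta$ be a Woodin limit of relatively $\lessd$-supercompact cardinals. Then in a forcing extension $\delta$ is the first Woodin cardinal, and every $\lessd$-strong cardinal below $\delta$ is $\lessd$-strongly compact. In particular $\delta$ is Woodin for strong compactness there.
\end{thm}

\begin{thm}\label{thm:second}
Let $\cA$ be coherent. Then there is a class forcing extension satisfying ZFC and GCH in which both $\cS$ and the class of Woodin for strong compactness cardinals are equal to $\cA$.
\end{thm}

For $\delta\in\cS$, Theorem \ref{thm:first} applies to $\delta$ and Theorem \ref{thm:second} applies to $\{\delta\}$.

\begin{cor}
Any $\delta\in\cS$ can be forced to be the first Woodin for strong compactness cardinal while being the first Woodin cardinal, or while remaining in $\cS$. The statement that the first Woodin for strong compactness cardinal exists and belongs to $\cS$ is equiconsistent with $\cS\neq\emptyset$.
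\end{cor}

\subsection{Proof of Theorem \ref{thm:first}}

We sacrifice the relatively supercompact cardinals by adding many Cohen sets below them. Their embeddings are used only inside ultrapowers by strong extenders, where Lemma \ref{lem:cohen} supplies the missing Cohen sets.

Define a continuous increasing sequence $\langle\alpha_\xi\mid\xi<\delta\rangle$ with $\alpha_0=\omega$. Let $\tau_\xi$ be the least inaccessible above $\alpha_\xi$. Let $\alpha_{\xi+1}$ be the least inaccessible $\alpha$ for which there are $\tau_\xi<\sigma\leq\gamma<\alpha$ such that $\sigma$ is $\lessd$-supercompact over $\gamma$. Put $E=\{\alpha_\xi\mid\xi<\delta\}$. Let $\p$ be the Easton iteration of length $\delta$ with the following nontrivial stages.
\begin{itemize}
\item At stage $0$, force with $\Add(\omega,1)$.
\item At an inaccessible limit point $\alpha$ of $E$, force with $\bc_\alpha(\ord)$ if $\alpha$ is Woodin in $V$, and with $\Add(\alpha^+,1)$ otherwise.
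\item At $\tau_\xi$, force with $\mathbb A_\xi\times\mathbb L_\xi\times\Add(\tau_\xi,\alpha_{\xi+1})$. Here $\mathbb A_\xi$ is the atomic forcing which chooses an ordinal below $\alpha_{\xi+1}$, and $\mathbb L_\xi$ is the lottery sum of all $\tau_\xi$-directed closed preorders on ordinals below $\alpha_{\xi+1}$.
\end{itemize}
Let $G$ be generic. Note that $|\p_{\tau_\xi}|<\tau_\xi$, and that each Mahlo non-Woodin limit point of $E$ is in $Z(\p)$.

\begin{claim}\label{cl:shape}
In $V[G]$, $\delta$ is the first Woodin cardinal. The inaccessibles below $\delta$ which are not limits of inaccessibles are exactly the $\tau_\xi$, and $2^{\tau_\xi}=\alpha_{\xi+1}$.
\end{claim}

\begin{proof}
Lemma \ref{lem:woodin} shows that $\delta$ remains Woodin. Each $\tau_\xi$ remains inaccessible, as $\p$ is a small forcing followed by a $\tau_\xi$-strategically closed one. Stage $\tau_\xi$ makes $2^{\tau_\xi}=\alpha_{\xi+1}$, and later stages add no subsets of $\alpha_{\xi+1}$. So all other inaccessibles below $\delta$ are limit points of $E$. If one of these were Woodin, it would be Woodin in $V$ by Theorem \ref{thm:hamkins}, and we would have destroyed its Mahloness.
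\end{proof}

Let $\kappa<\delta$ be $\lessd$-strong in $V[G]$. Then $\kappa$ is a limit point of $E$ and is not Woodin in $V$. Fix $\theta\in[\kappa,\delta)$. We shall find a fine measure on $\pw_\kappa\theta$ in $V[G]$. Choose a Mahlo non-Woodin limit point $\lambda>\theta$ of $E$, and put $\tau=\tau_\lambda$.

By Claim \ref{cl:shape}, $E$ can be read off locally from the inaccessibles and the continuum function of $V[G]$. So sufficiently strong embeddings of $V[G]$ move $E$ to a set which agrees with $E$ below $\tau$. Restrict such an embedding with critical point $\kappa$ to $V$, and derive an extender using Theorem \ref{thm:hamkins}. We get in $V$ an embedding $i:V\to N$ of width ${\leq}\kappa$ with critical point $\kappa$, such that
\[
i(\kappa)>\tau,\qquad V_{\tau+1}\subseteq N,\qquad i(E)\cap\tau=E\cap\tau.
\]
Thus $i(\p)_\tau=\p_\tau$, and $\tau$ is a lottery stage of $i(\p_\kappa)$.

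Let $\dot\br$ name a $\kappa^+$-directed closed dense subset of $\p_{[\kappa,\lambda)}$, and let $K\subseteq\br$ be the filter induced by $G$. Let $X_0\in V_\delta$ be a set of $\p_\kappa$-names for elements of $\dot\br$ which contains an equivalent of every such name. Order it by $x\leq_t y$ if and only if $\Vdash x\leq y$. This is Laver's term forcing, and it is $\kappa^+$-closed. Put $X=i(X_0)$.

In $N$, let $\alpha<i(\kappa)$ be the next point of $i(E)$ above $\tau$. There are $\tau<\sigma\leq\gamma<\alpha$ such that $\sigma$ is ${<}i(\delta)$-supercompact over $\gamma$ in $N$. Choose $\lambda'\in(i(\lambda),i(\delta))$ and a surjection $e:\lambda'\to({}^\gamma X)^N$ in $N$. Let $k:N\to M$, $a$ and $s$ be as in \eqref{eq:cover} for $\lambda'$, computed in $N$. Put $j=k\circ i$ and $\Lambda=k(\alpha)$, and let
\[
Y=\{k(e)(\xi)(a)\mid\xi\in s\}\in M.
\]
Then $a<\Lambda<j(\kappa)$ and $|Y|^M<\Lambda$, and
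\[
k``X\subseteq Y\subseteq\{k(g)(a)\mid g\in({}^\gamma X)^N\}.
\]

The members of $Y$ are $j(\p_\kappa)$-names for conditions in $j(\dot\br)$. Let $w\in j(\p_\kappa)$ be the condition whose only information is that the ordinal chosen at stage $\tau$ is $a$. In $M[G_\tau]$, let $\q$ be $Y$ with the preorder
\[
x\leq_\q y\iff\exists p\in G_\tau\ \ (p^\frown w\Vdash x\leq y).
\]
Recording the seed $a$ in the generic, much as one does with Woodin's fast functions, has the following effect.

\begin{claim}\label{cl:closed}
Each element of $\q$ is equivalent to $k(x)$ for some $x\in X$. Moreover $\q$ is $\tau$-directed closed in $M[G_\tau]$.
\end{claim}

\begin{proof}
In $N$, let $\dot a$ be the $i(\p_\kappa)$-name for the ordinal chosen at stage $\tau$. Given $g:\gamma\to X$ in $N$, let $x\in X$ name the value of $g(\dot a)$ whenever $\dot a<\gamma$. Then $w\Vdash k(x)=k(g)(a)$.

Now take a directed subset of $\q$ of size less than $\tau$ in $M[G_\tau]$. Since $k$ is definable in $N$, we may assume that it is $k``I$ for some $I\subseteq X$ in $N[G_\tau]$. As $|\p_\tau|<\tau$, the set $I$ has a name $\dot I\in N$ given by fewer than $\tau$ pairs from $\p_\tau\times X$. So $k(\dot I)$ names $k``I$. Let $x\in X$ name a lower bound of the values of the members of $\dot I$, whenever there is one. Some $p\in G_\tau$ forces that $k(\dot I)$ is directed in $\q$. Then $p^\frown w$ forces that the values of its members form a directed subset of $j(\dot\br)$ of size less than $\tau$. Such a set has a lower bound, so $k(x)$ is a lower bound of $k``I$ in $\q$.
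\end{proof}

\begin{claim}\label{cl:generic}
The set $\{j(x)\mid x\in X_0,\ x^{G_\kappa}\in K\}$ generates an $M[G_\tau]$-generic filter $H\subseteq\q$, and $H\in V[G_\tau]$.
\end{claim}

\begin{proof}
The set lies in $V[G_\tau]$. It is directed, because inequalities between members of $K$ are forced by conditions $p\in G_\kappa$, and $j(p)=p\in G_\tau$.

Let $\dot D\in M$ be a $\p_\tau$-name which is forced to be dense open in $\q$, and put
\[
D_0=\{x\in X\mid\ \Vdash_{\p_\tau}k(x)\in\dot D\}\in N.
\]
This set is open for $i(\leq_t)$. To see that it is dense, fix $y\in X$. By the first paragraph of the proof of Claim \ref{cl:closed}, we can choose in $N$ a maximal antichain $A\subseteq\p_\tau$ and names $x_p\in X$, for $p\in A$, such that $p$ forces $k(x_p)\leq_\q k(y)$ and $k(x_p)\in\dot D$. Mix the $x_p$ along $A$ to obtain $x'$. Let $x\in X$ name $x'$ if $x'\leq y$, and $y$ otherwise. Then $x$ is below $y$ in the term order. Since $k$ fixes $A$ and its members, each $p\in A$ forces that $k(x)$ and $k(x_p)$ are equivalent in $\q$. Hence $x\in D_0$.

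As $i$ has width ${\leq}\kappa$, we have $D_0=i(h)(b)$ for some $b$, where $h\in V$ lists at most $\kappa$ dense open subsets of $(X_0,\leq_t)$. Their intersection is dense, so the values of its members form a dense subset of $\br$. Pick $x$ in the intersection with $x^{G_\kappa}\in K$. Then $i(x)\in D_0$, and so $j(x)\in\dot D^{G_\tau}$.
\end{proof}

We can now lift $j$. Let $F$ be generic over $V[G_\tau]$ for $\Add(\tau,\Lambda)$. The models $M[G_\tau]$ and $M[G_\tau][H]$ compute the same $\Add(\tau,\Lambda)$, by Claim \ref{cl:closed}. By Lemma \ref{lem:cohen}, applied in $V[G_\tau]$, the restriction $F'$ of $F$ to this poset is generic over $M[G_\tau][H]$. Choose $a$ in the atomic forcing and a copy of $\q$ in the lottery. Then
\[
M_1=M[G_\tau][H][F']\subseteq V[G_\tau][F]
\]
is an extension of $M$ by the first $\tau+1$ stages of $j(\p_\kappa)$. The rest of $j(\p_\kappa)$ is $\Lambda^+$-strategically closed in $M_1$. Force with it over $V[G_\tau][F]$, and lift $j$ to $V[G_\kappa]$.

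The filter $j(G_\kappa)$ contains $G_\tau$ and $w$. So in $M[j(G_\kappa)]$ the values of the names in $H$ form a directed subset of $j(\br)$, which includes $j``K$ and has size less than $j(\kappa)$. Force with $j(\br)$ below a lower bound of this set. We obtain
\[
j:V[G_\lambda]\to M^*,
\]
where $M^*$ has the same $\Lambda$-sequences of ordinals as $M_1$.

Let $\vec A=\langle A_\xi\mid\xi<\lambda\rangle$ list the subsets of $\pw_\kappa\theta$ in $V[G_\lambda]$. The set $z=s\cap j(\theta)$ includes $j``\theta$ and belongs to $j(\pw_\kappa\theta)$. Hence $U=\{A_\xi\mid z\in j(A_\xi)\}$ is a fine $V[G_\lambda]$-ultrafilter, $\kappa$-complete for sequences from $V[G_\lambda]$. Since $|s|^M<\Lambda$, the set
\[
B=\{\xi\in s\cap j(\lambda)\mid z\in j(\vec A)_\xi\}
\]
is in $M_1$. Therefore $\{\xi<\lambda\mid j(\xi)\in B\}$ is in $V[G_\tau][F]$, and as $\lambda<\tau$ it is in $V[G_\tau]$. This set codes $U$, so $U\in V[G]$. The models $V[G]$ and $V[G_\lambda]$ have the same subsets of $\lambda$, so $U$ witnesses that $\kappa$ is $\theta$-strongly compact in $V[G]$.

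The last sentence of the theorem follows from Proposition \ref{prop:basic}(1).\qed

\subsection{Proof of Theorem \ref{thm:second}}

For Mahlo $\alpha$, define in $V$
\[
b(\alpha)=\sup\bigl(\{\omega\}\cup\{\kappa<\alpha\mid\kappa\text{ is }{<}\alpha\text{-supercompact for }\cA\}\bigr).
\]
Let $\p$ be the Easton iteration of length $\ord$ which begins with $\Add(\omega,1)$, and which forces with $\bs_\alpha*\Add(\alpha^+,1)$ at each $\alpha$ that is an infinite cardinal in $V[G_\alpha]$. The poset $\bs_\alpha$ is trivial except in two cases.
\begin{itemize}
\item If in $V$ the cardinal $\alpha$ is Woodin, $b(\alpha)=\alpha$ and $\alpha\notin\cA$, then $\bs_\alpha=\bc_\alpha(\ord)$.
\item If in $V$ the cardinal $\alpha$ is Mahlo and not a limit of Mahlo cardinals, so that $b(\alpha)<\alpha$, then $\bs_\alpha$ adds a non-reflecting stationary subset of $\alpha$ consisting of points of cofinality $(b(\alpha)^+)^{V[G_\alpha]}$.
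\end{itemize}
Let $G$ be generic. The tails of $\p$ are increasingly strategically closed, so $V[G]\models\mathrm{ZFC}$. Stage $\alpha$ forces $2^\alpha=\alpha^+$ and no later stage adds a subset of $\alpha$, so GCH holds. By Lemma \ref{lem:woodin}, every $\delta\in\cA$ remains Woodin.

\begin{claim}\label{cl:sc}
Suppose $\lambda>\kappa$ is idle, $\kappa$ is $\lambda$-supercompact for $\cA$, and $\bs_\kappa$ is trivial. Then $\kappa$ is ${<}\lambda$-supercompact in $V[G]$.
\end{claim}

\begin{proof}
Let $j:V\to M$ witness the hypothesis. The iteration $\p_\lambda$ is determined by $V_\lambda$ and $\cA\cap\lambda$, so $j(\p_\kappa)=\p_\lambda*\dot\bt$. As $\lambda$ is idle in $M$, the poset $\bt$ is $\lambda^+$-strategically closed. For Mahlo $\alpha\in(\kappa,\lambda)$ we have $b(\alpha)\geq\kappa$, so $\p_{[\kappa,\lambda)}$ is essentially $\kappa^+$-directed closed. By Lemma \ref{lem:lift}, with $\bs$ trivial, $\kappa$ is ${<}\lambda$-supercompact in $V[G_\lambda]$, and hence in $V[G]$.
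\end{proof}

Let $\delta\in\cA$ and $\beta<\delta$. Let $\kappa>\beta$ be least such that $\kappa$ is $\lessd$-supercompact for $\cA$. By transitivity $b(\kappa)<\kappa$, so $\bs_\kappa$ is trivial. By Claim \ref{cl:sc}, $\kappa$ is $\lessd$-supercompact in $V[G]$. Thus $\cA\subseteq\cS^{V[G]}$.

It remains to show that no $\gamma\notin\cA$ is Woodin for strong compactness in $V[G]$. Suppose $\gamma$ is a counterexample. It is Woodin in $V$ by Theorem \ref{thm:hamkins}, and it is still Mahlo, so $b(\gamma)<\gamma$. Work in $V$. For each cardinal $\kappa\in(b(\gamma),\gamma)$ choose $g(\kappa)\in[\kappa,\gamma)$ such that $\kappa$ is not $g(\kappa)$-supercompact for $\cA$. If $\zeta\in(b(\gamma),\gamma)$ is a singular closure point of $g$ and $\alpha$ is the next Mahlo cardinal, then $b(\alpha)\leq b(\gamma)$. So in $V[G]$ unboundedly many regular $\alpha<\gamma$ carry a non-reflecting stationary set of points of cofinality at most $b(\gamma)^+$. Hence no cardinal in $(b(\gamma)^+,\gamma)$ is ${<}\gamma$-strongly compact, contrary to Proposition \ref{prop:basic}(2).\qed

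\section{Generalisations and questions}

Theorem \ref{thm:second} is already global. The forcing of Theorem \ref{thm:first} does not suit a global result, because it erases whole intervals, and these may contain cardinals that we want to keep. We therefore use a different construction.

\begin{thm}\label{thm:global}
Let $\cA$ be coherent. Then there is a class forcing extension satisfying ZFC in which both the class of Woodin cardinals and the class of Woodin for strong compactness cardinals are equal to $\cA$. In this extension each $\delta\in\cA$ is a limit of relatively $\lessd$-supercompact cardinals.
\end{thm}

Taking $\cA=\{\delta\}$, we see that the hypothesis of Theorem \ref{thm:first} can hold with no $\lessd$-supercompact cardinal below $\delta$.

As in \cite{dim}, we shoot a club through each unwanted Woodin cardinal, including the supercompact cardinals $\kappa$ which are to stay strongly compact. A supercompactness embedding does not lift through the club at $\kappa$, and this obstructs master conditions for stages defined from that club. So we postpone the club at $\kappa$ until the supercompactness of $\kappa$ has run out.

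\begin{proof}
By Theorem \ref{thm:second}, we may assume that GCH holds and $\cA=\cS$. Let $\cK$ be the class of Woodin cardinals outside $\cS$. For $\beta\in\cK$, let $\ell(\beta)$ be the least idle $\lambda>\beta$ such that $\beta$ is not $\lambda$-supercompact, with $\ell(\beta)=\infty$ if there is none. For $\beta',\beta\in\cK$, transitivity gives
\begin{equation}\label{eq:nest}
\beta'<\beta<\ell(\beta')\ \Longrightarrow\ \beta'\text{ is }{<}\beta\text{-supercompact and }\ell(\beta)\leq\ell(\beta').
\end{equation}
Write $\bc_\beta$ for $\bc_\beta(X)$, where $X$ is the class of measurable cardinals of $V$. For $B\subseteq\cK$, write $\bc(B)$ for the Easton product of the $\bc_\beta$ with $\beta\in B$.

Let $\p$ be the Easton iteration of length $\ord$ which begins with $\Add(\omega,1)$ and forces with $\bc(\{\beta\mid\ell(\beta)=\lambda\})$ at each idle $\lambda$. Let $G$ be generic. Over $V[G]$, force at a last stage $\infty$ with $\bc(\{\beta\mid\ell(\beta)=\infty\})$, and call the result $W$. We say that stage $\ell(\beta)$ \emph{treats} $\beta$, and write $C_\beta$ for the club added to $\beta$.

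By \eqref{eq:nest}, the stages in $[\beta,\ell(\beta))$ treat only cardinals above $\beta$. It follows inductively that $\beta$ is still inaccessible when it is treated, and that $\bc_\beta$ is then the same poset as in $V[G_\beta]$. Each cardinal is treated at most once, so the tails of $\p$ are eventually as strategically closed as we like. The last stage is an Easton product of increasingly closed posets. Hence $W\models\mathrm{ZFC}$.

Let $\cK^\theta=\{\beta\in\cK\cap\theta\mid\ell(\beta)\geq\theta\}$ be the set of cardinals still waiting at stage $\theta$.

\begin{claim}\label{cl:local}
Let $\theta\notin\cK$ be Mahlo in $V$. Then $H^\theta=\langle C_\beta\mid\beta\in\cK^\theta\rangle$ is $V[G_\theta]$-generic for $\bc(\cK^\theta)^{V[G_\theta]}$, and $W$ has the same subsets of $\theta$ as $V[G_\theta][H^\theta]$.
\end{claim}

\begin{proof}
By \eqref{eq:nest}, $\ell$ is non-increasing on $\cK^\theta$. So it takes finitely many values $\lambda_1<\dots<\lambda_n$ there, on sets $B_1,\dots,B_n$ with $B_{m+1}$ lying below $B_m$. Since $\min B_m\notin\cS$, \eqref{eq:nest} also gives $\sup B_{m+1}<\min B_m$. Hence $\bc(B_m)$ is the same poset at stage $\lambda_m$ as in $V[G_\theta]$, and the product lemma gives genericity.

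From stage $\theta$ on, the forcing consists of these $n$ posets, each of size at most $\theta$, interleaved with forcings which treat only cardinals above $\theta$. The latter add no subsets of $\theta$, and so no nice names for subsets of $\theta$ with respect to the former. The second assertion follows.
\end{proof}

\begin{claim}
The Woodin cardinals of $W$ are the members of $\cS^V$.
\end{claim}

\begin{proof}
The extensions in Claim \ref{cl:local} have a closure point at $\omega$. By Theorem \ref{thm:hamkins}, a Woodin cardinal of $W$ is therefore in $\cS^V$ or in $\cK$. If $\beta\in\cK$, the same argument at idle cardinals below $\beta$ shows that each $W$-measurable cardinal below $\beta$ is measurable in $V$. So $C_\beta$ contains no $W$-measurable cardinal, and $\beta$ is not Woodin in $W$.

Now let $\delta\in\cS^V$. Let $E$ be the club of $\kappa<\delta$ which are limits of $\lessd$-supercompact cardinals and satisfy $\ell(\beta)\notin[\kappa,\delta)$ for all $\beta\in\cK\cap\kappa$. Then $E\cap\cK=\emptyset$. For Mahlo $\kappa\in E$, the stages in $[\kappa,\delta)$ treat only cardinals above $\kappa$, so $\kappa\in Z(\p_\delta)$ and $2^\kappa=\kappa^+$ in $V[G_\delta]$. Apply Lemma \ref{lem:woodin} to $\p_\delta$, and then in $V[G_\delta]$ to the product $\bc(\cK^\delta)$ with the same club. By Claim \ref{cl:local}, $\delta$ is Woodin in $W$.
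\end{proof}

Fix $\delta\in\cS^V$. In $V$, let $\kappa<\delta$ be $\lessd$-supercompact and not a limit of such cardinals. There are unboundedly many such $\kappa$. By Proposition \ref{prop:basic}(2), it is enough to show that $\kappa$ is $\lessd$-supercompact over $\kappa$ in $W$.

The cardinal $\kappa$ is Woodin in $V$, and by transitivity it is not in $\cS$. So $\kappa\in\cK$ and $\ell(\kappa)>\delta$. Put $C=C_\kappa$.

\begin{claim}\label{cl:meas}
$\kappa$ is measurable in $V[G_\kappa][C]$.
\end{claim}

\begin{proof}
Let $i:V\to N$ be the ultrapower by a normal measure on $\kappa$ such that $\kappa$ is not measurable in $N$. Then $\kappa\in\cK^N$, and in $N$ it is treated at the first idle cardinal above $\kappa$. No other cardinal is treated at that stage, and no $\beta<\kappa$ is treated in $[\kappa,i(\kappa))$. Thus $i(\p_\kappa)\cong\p_\kappa*\dot\bc_\kappa*\dot\bt$, where $\bt$ is $\kappa^+$-strategically closed.

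The model $N[G_\kappa][C]$ is closed under $\kappa$-sequences in $V[G_\kappa][C]$. By GCH it has only $\kappa^+$ dense subsets of $\bt*i(\dot\bc_\kappa)$, counted in $V[G_\kappa][C]$. Since $\kappa$ is not measurable in $N$, the set $C\cup\{\kappa\}$ is a condition in $i(\bc_\kappa)$. Build a generic filter below it in $\kappa^+$ steps. This lifts $i$ inside $V[G_\kappa][C]$.
\end{proof}

Fix $\theta\in[\kappa,\delta)$ and an idle $\lambda\in(\theta,\delta)$. Write $\cK^\lambda=B_0\cup\{\kappa\}\cup B_1$, with $B_0$ below $\kappa$ and $B_1$ above it. By \eqref{eq:nest}, $B_0=\cK^\kappa$, and this set is bounded in $\kappa$. In $V[G_\kappa]$ let
\[
\br=\p_{[\kappa,\lambda)}*\dot\bc(B_1).
\]
This forcing treats only cardinals above $\kappa$, so it is essentially $\kappa^+$-directed closed. It is equivalent to a forcing of size less than $\lambda$, because $\cK\cap\lambda$ is bounded in $\lambda$. Let $K$ be its generic filter, and put $W_0=V[G_\kappa][K]$ and $W_1=W_0[C]$.

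By Claim \ref{cl:local}, $W$ has the same subsets of $\lambda$ as an extension of $W_1$ by $\bc(B_0)$, which has size less than $\kappa$. After such a forcing a $\kappa$-complete ultrafilter generates a $\kappa$-complete ultrafilter, modulo which each ordinal-valued function equals an old one. So it suffices to prove that $\kappa$ is $\theta$-supercompact over $\kappa$ in $W_1$.

Let $j:V\to M$ be a $\lambda$-supercompactness embedding with critical point $\kappa$ and with $j(\kappa)$ least possible, so that $\kappa$ is not $\lambda$-supercompact in $M$. The iterations of $M$ and $V$ agree below $\lambda$, and the same cardinals are waiting at $\lambda$. We have $\ell^M(\kappa)=\lambda$, and so by \eqref{eq:nest} also $\ell^M(\beta)=\lambda$ for $\beta\in B_1$. For $\beta\in B_0$, elementarity gives $\ell^M(\beta)>j(\kappa)$. Therefore
\[
j(\p_\kappa)=\p_\kappa*\dot\br*\dot\bc_\kappa*\dot\bt,
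\]
where $\bt$ treats only cardinals above $\lambda$. So Lemma \ref{lem:lift} applies, with $\bs=\bc_\kappa$.

As $\bc_\kappa$ adds no sequences of length less than $\kappa$, the set $\pw_\kappa\theta$ is the same in $W_0$ and $W_1$. In $W_0$, let $\mathcal N$ be the set of nice $\bc_\kappa$-names for functions from $\kappa\times\pw_\kappa\theta$ to $\theta$. Then $|\mathcal N|<\lambda$. By Lemma \ref{lem:lift}, $W_1$ contains a fine $W_0$-ultrafilter $U$ on $\pw_\kappa(\theta\cup\mathcal N)$ which is $\kappa$-complete and normal for sequences from $W_0$. By Claim \ref{cl:meas}, $W_1$ also contains a $\kappa$-complete nonprincipal ultrafilter $D$ on $\kappa$, since it has the same subsets of $\kappa$ as $V[G_\kappa][C]$.

In $W_0$, for $c\in\bc_\kappa$, $\eta<\kappa$ and $y\in\pw_\kappa(\theta\cup\mathcal N)$, choose $q(c,\eta,y)\leq c$ deciding $\dot F(\eta,y\cap\theta)$ for all $\dot F\in y\cap\mathcal N$. Let $c_\eta=C\cap(\eta+1)$. In $W_1$, declare a set $A=\dot A^C\subseteq\kappa\times\pw_\kappa\theta$ to be in $U^*$ if
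\[
\bigl\{\eta<\kappa\bigm|\{y\mid q(c_\eta,\eta,y)\Vdash(\eta,y\cap\theta)\in\dot A\}\in U\bigr\}\in D.
\]
The inner set belongs to $W_0$, so this makes sense. The definition does not depend on the name, since each true statement about names is forced by $c_\eta$ for all large $\eta$.

For $U$-almost all $y$, a name for the characteristic function of $A$ belongs to $y$. So $U^*$ is an ultrafilter. It is fine because $U$ is. It is $\kappa$-complete because $U$ and $D$ are, and sequences of fewer than $\kappa$ names belong to $W_0$. Finally, suppose that $F(\eta,x)\in x$ for $U^*$-almost all $(\eta,x)$, and let $\dot F\in\mathcal N$ name $F$. For $D$-almost all $\eta$, the value which $q(c_\eta,\eta,y)$ gives to $\dot F(\eta,y\cap\theta)$ lies in $y$ for $U$-almost all $y$. For fixed $\eta$ this value is a function of $y$ in $W_0$, so by normality it equals a constant $g(\eta)$ on a set in $U$. Then $F(\eta,x)=g(\eta)$ on a set in $U^*$. Hence $U^*$ witnesses that $\kappa$ is $\theta$-supercompact over $\kappa$.
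\end{proof}

With $\cA=\cS$, Theorems \ref{thm:second} and \ref{thm:global} apply to every model of ZFC and preserve every member of $\cS$ as a Woodin for strong compactness cardinal, including those which are limits of $\cS$. Larger cardinals survive as well.

\begin{prop}
Suppose $\cS$ is a proper class and $\kappa$ is a supercompact limit of supercompact cardinals. Then $\kappa$ is supercompact in the models of Theorems \ref{thm:second} and \ref{thm:global} for $\cA=\cS$.
\end{prop}

\begin{proof}
We have $\kappa\in\cS$, so Claim \ref{cl:sc} handles the first model. Take that model as $V$, and use the notation of the previous proof. Let $\lambda>\kappa$ be idle, and choose $j:V\to M$ as there. Now $\kappa\notin\cK$, so $\cK^\lambda=B_0\cup B_1$. By transitivity $B_0=\cK^\kappa$, and in $M$ the cardinals treated at $\lambda$ are exactly those in $B_1$. By Lemma \ref{lem:lift}(1), with $\bs$ trivial, $j$ lifts generically to $j:W_0\to M^*$.

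In $M^*$, the poset $j(\bc(B_0))$ is the product of $\bc(B_0)$, which has size at most $\kappa$, with a $\lambda^+$-strategically closed poset. Force with the latter and lift $j$ to $V[G_\lambda][H^\lambda]$. For $\kappa\leq\theta<\lambda$, the derived normal measure on $\pw_\kappa\theta$ is coded by a subset of $\lambda$ in the target model. By closure, this subset has a $\bc(B_0)$-name in $M[G_\kappa][K]$. So the measure lies in $V[G_\lambda][H^\lambda]$, and Claim \ref{cl:local} completes the proof.
\end{proof}

We have not obtained Theorem \ref{thm:first} from a Woodin for strong compactness cardinal alone. There is no gap if $V_\delta$ satisfies the Ultrapower Axiom. By Goldberg's theorem \cite[Theorem 8.3.10]{goldberg}, each strongly compact cardinal of $V_\delta$ is then supercompact or a limit of supercompact cardinals there, so $\delta$ is Woodin for strong compactness exactly when $\delta\in\cS$. In general one has to preserve a strongly compact cardinal $\kappa$ through forcing far above $\kappa$, whereas the results of \cite{lottery} and \cite{adu} for arbitrary strongly compact cardinals concern forcing at $\kappa$.

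\begin{qst}
Can ``relatively $\lessd$-supercompact'' be weakened to ``$\lessd$-strongly compact'' in Theorem \ref{thm:first}?
\end{qst}

\begin{qst}
Does the consistency of a Woodin cardinal $\delta$ which is a limit of relatively $\lessd$-supercompact cardinals imply the consistency of $\cS\neq\emptyset$?
\end{qst}

\end{document}
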